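\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Rev}{\operatorname{Rev}}

\begin{document}
\title{Higher Bruhat orders of affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent{\bf Abstract.}
Billey, Chau and Liu attached posets $\cB_k$ $(k\ge2)$ to every affine permutation, and conjectured that they have the properties of the classical higher Bruhat orders. We settle this conjecture. Each $\cB_k$ is graded and has a unique minimal and a unique maximal element. On the other hand, for every $k\ge3$ there is an affine permutation for which $\cB_k$ is not described by ``consistent sets'' and its maximal chains do not give all ``admissible orders'' of the next level. We then construct subposets $\widehat\cB_k\subset\cB_k$ for which the recursion of Manin and Schechtman holds at every level. This gives a solution to a problem of Elias and Hothem.

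\noindent{\bf Mathematics Subject Classifications (2020).} 20F55, 06A07, 52C40.

\noindent{\bf Key Words.} higher Bruhat order, affine permutation, biconvex set, reduced word, consistent set.
\end{quotation}

\section{Introduction}
Let $n\ge2$, and let $\widetilde S_n$ be the Weyl group of type $A_{n-1}^{(1)}$, that is, the group of bijections $w$ of $\Z$ such that $w(x+n)=w(x)+n$ and $\sum_{x=1}^n(w(x)-x)=0$. For $w\in\widetilde S_n$, let $I_k$ be the finite set of $k$-subsets of $\Z$ on which $w^{-1}$ is decreasing, taken modulo translation by $n$. For each $k\ge2$, Billey, Chau and Liu \cite{BCL1,BCL2} defined a set $\cA_k$ of {\it admissible orders\/} on $I_k$, a poset $\cB_k$ of their commutation classes, a poset $\cC_k$ of {\it consistent subsets\/} of $I_k$, and a mapping $\Rev\colon\cB_k\to\cC_{k+1}$ (see Section 2). The set $I_2$ is the inversion set of $w$, the elements of $\cC_2$ are the biconvex sets of roots contained in it, and $\cA_2$ is the set of reduced words of $w$. They conjectured that these objects keep the properties of the classical higher Bruhat orders, which are the following:

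\smallskip
P(i)\; $\cB_k$ is graded, with a unique minimal and a unique maximal element;

P(ii)\; $\Rev\colon\cB_k\to\cC_{k+1}$ is an isomorphism of posets;

P(iii)\; the maximal chains of $\cB_k$ correspond naturally and bijectively to $\cA_{k+1}$.

\smallskip\noindent
In this paper we decide each of the three statements for every $k$.

The background is as follows. For the longest element of $S_n$, Manin and Schechtman \cite{MS} introduced $\cB_k$ and proved P(i) and P(iii), and Ziegler \cite{Z} proved P(ii). Elias \cite{E} used the orientation of braid moves given by $\cB_2$ in his diamond lemma for Hecke-type algebras. Motivated by this, Hothem extended the higher Bruhat orders to all elements of $S_n$. Elias and Hothem asked for an extension to all elements of $\widetilde S_n$; see \cite[Problem 1.1]{BCL2} and the references there. The conjecture above was proposed as an answer. It is known for $w\in S_n$, and for all $w\in\widetilde S_n$ when $k=2$ \cite{BCL1}. To our knowledge, none of P(i)--P(iii) was known for general $w$ when $k\ge3$.

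The classical proofs remove the largest letter, and an affine permutation has none. Our approach has some resemblance to Ito's parametrization of infinite biconvex sets \cite{I}. Ito follows a biconvex set along the strings $\beta+\Z\delta$, each of which it meets in an initial segment. The strings that it contains entirely determine a subset ${\bf K}$ of the finite Dynkin diagram, and the rest is an inversion set in a product of affine Weyl groups, one for each component of ${\bf K}$. Both parts of this description have counterparts here. First, we regard steps along higher analogues of the $\delta$-strings, including the translation by $n$ itself, as arrows of a graph on $k$-subsets of $\Z$. We show that paths in this graph can drift in only one direction, and this replaces the induction on the largest letter. Second, our counterexamples are finite truncations of Ito's sets with disconnected ${\bf K}$. They exploit the fact that the components can be shifted independently.

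Section 2 contains the definitions. In Section 3 we study the graphs just mentioned. In Section 4 we prove P(i), and in Section 5 we construct the counterexamples. In Section 6 we introduce regular faces, and in Section 7 we use them to complete the proof of the following result.

\begin{mthm}
{\em(1)} For every $w\in\widetilde S_n$ and $k\ge2$, the property {\em P(i)} holds. The poset $\cC_k$ is also graded with a unique minimal and a unique maximal element, and its maximal chains correspond to the elements of $\cA_k$.

{\em(2)} For every $k\ge3$ there is $w\in\widetilde S_{2k+2}$ for which both {\em P(ii)} and {\em P(iii)} fail.

{\em(3)} For every $w\in\widetilde S_n$ there are non-empty subsets $\widehat\cA_k\subset\cA_k$ and posets $\widehat\cB_k$ $(k\ge2)$ which fit into a commutative diagram
\[
\begin{array}{ccccc}
\widehat\cA_k&\hookrightarrow&\cA_k\\
\downarrow&&\downarrow\\
\widehat\cB_k&\hookrightarrow&\cB_k&\overset{\Rev}{\hookrightarrow}&\cC_{k+1}
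\end{array}
\]
with surjective vertical mappings. The covering relations of $\widehat\cB_k$ are covering relations of $\cB_k$. The poset $\widehat\cB_k$ satisfies {\em P(i)}, and its maximal chains correspond bijectively to $\widehat\cA_{k+1}$. If $k\le3$ or $w\in S_n$, then $\widehat\cA_k=\cA_k$ and $\widehat\cB_k=\cB_k$.
\end{mthm}

Note that the deletion and contraction in Proposition 3.1, and the pushing of a last letter in Section 4, adapt arguments from the finite theory \cite{MS,Z,FW}. Lemma 2.5 and the first assertion of Lemma 3.4 are essentially contained in \cite{BCL1}. We include proofs, so that the paper is self-contained.

\section{Definitions and first results}
Fix $w\in\widetilde S_n$ and put $u=w^{-1}$. For integers $x<y$, write
\[
x\prec y\ \text{ if }u(x)>u(y),\qquad x\lhd y\ \text{ if }u(x)<u(y).
\]
Both relations are transitive and invariant under translation by $n$, and $x\lhd x+n$. A {\it $k$-chain\/} is a set $X=\{x_1\prec\dots\prec x_k\}$. Its entries have distinct residues modulo $n$. Hence
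\begin{equation}
X\cap(X+mn)\ne\emptyset\ \Longrightarrow\ m=0 .
\end{equation}
By definition, $I_k$ is the set of $k$-chains modulo translation by $n$. We identify subsets of $I_k$ with invariant sets of $k$-chains, and often denote a class by a representative. We write $\binom Xj$ for the set of $j$-subsets of a chain $X$, and $I_j(X)$ for its image in $I_j$. We put $X_i=X\setminus\{x_i\}$ and $X^-=X_k$, and write $Xy=X\cup\{y\}$ if $x_k\prec y$.

The {\it packet\/} of a $(k+1)$-chain $Z$ is $P(Z)=\{Z_{k+1},Z_k,\dots,Z_1\}$. The displayed order is called {\it lex\/}, and the opposite order {\it antilex\/}. If $k\ge2$ and two members of $P(Z)$ lie in translates of a chain $Y$, then by (2.1) $Z$ lies in a translate of $Y$.

\begin{defn}
For $k$-chains $X$ and $X'$ $(k\ge1)$, there is a {\it permanent arrow\/} $X\to X'$ in the following cases.
\begin{itemize}
\item[(Q)] They differ only in the $j$-th entry, with $x_j\lhd x'_j$ if $k-j$ is even and $x'_j\lhd x_j$ if $k-j$ is odd.
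\item[(T$_i$)] $X'$ is obtained by adding $(-1)^{k-i}n$ to each of the first $i$ entries of $X$, where $1\le i\le k$.
\end{itemize}
The arrow (T$_k$), namely $X\to X+n$, is called the {\it translation\/}. For $k\ge2$, the other permanent arrows generate the {\it permanent order\/} on $I_k$.
\end{defn}

\noindent{\it Remark.}
The arrows (Q) and (T$_i$), $i<k$, give the quasi-inversion relations and the congruence relations of \cite{BCL1}. It makes no difference whether (Q) is allowed when $x_j\equiv x_j'\pmod n$, since such an arrow is a composite of arrows (T$_j$) and (T$_{j-1}$). For $k=2$, the arrow (T$_1$) adds $\delta$ to a root.

\begin{lem}
Let $X\to X'$ be a permanent arrow between $k$-chains.
\begin{itemize}
\item[(1)] Either $x_k\lhd x'_k$, or $x_k=x_k'$ and $X'^-\to X^-$ is a permanent arrow.
\item[(2)] If $x_k\prec y$ and $x'_k\prec y$, then $X'y\to Xy$ is a permanent arrow.
\item[(3)] $X\cup X'$ is not a chain. If $k\ge2$ and both $X$ and $X'$ lie in translates of one chain, then the arrow is the translation.
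\end{itemize}
\end{lem}

\begin{proof}
Parts (1) and (2) hold because the direction of an arrow depends on the parity of $k-j$ or $k-i$. The set $X\cup X'$ contains a pair related by $\lhd$. If $k\ge2$, every arrow other than the translation fixes an entry. So (3) follows from (2.1).
\end{proof}

\begin{defn}
Let $E\subset\Z$ and $k\ge2$. A set $U$ of $k$-chains in $E$ is {\it consistent in $E$\/} if:
\begin{itemize}
\item[(a)] whenever $X\to X'$ is a permanent arrow between chains in $E$ and $X'\in U$, we have $X\in U$;
\item[(b)] for each $(k+1)$-chain $Z\subset E$, the set $U\cap P(Z)$ is a prefix or a suffix of the lex order.
\end{itemize}
Let $\cC_k$ be the set of subsets of $I_k$ which are consistent in $\Z$. It is ordered by the transitive closure of the inclusions $U\subset U'$ with $\sharp U'=\sharp U+1$.

Let $k\ge1$, and let $R$ be a set of $(k+1)$-chains. The directed graph $\Gamma_R(E)$ has the $k$-chains in $E$ as vertices. Its arrows are the permanent arrows and the {\it packet arrows\/}
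\[
Z_{i+1}\to Z_i\ \ (Z\notin R),\qquad Z_i\to Z_{i+1}\ \ (Z\in R),\qquad 1\le i\le k .
\]
Put $\Gamma_R=\Gamma_R(\Z)$. If $k\ge2$ and $R\subset I_{k+1}$, let $G_R$ be the graph on $I_k$ obtained by projecting all arrows of $\Gamma_R$ except the translations.
\end{defn}

We call the packet arrows, the arrows (Q) and the arrows (T$_i$) with $i\le k-2$ {\it reduced\/}. An arrow (T$_{k-1}$) has the same projection as the arrow (Q) which replaces $x_k$ by $x_k+n$. Hence every path in $G_R$ lifts to a path of reduced arrows in $\Gamma_R$.

A set $S$ of vertices of a directed graph is {\it convex\/} if no path of length at least two has both ends in $S$ and all other vertices outside $S$. In a finite acyclic graph, a convex set is an interval of some linear extension.

\begin{defn}
Let $k\ge2$. A total order $\rho$ on $I_k$ is {\it admissible\/} if it extends the permanent order and induces the lex or the antilex order on every packet. Its {\it reversal set\/} $\Rev(\rho)\subset I_{k+1}$ consists of the $Z$ for which $P(Z)$ is antilex. Thus the admissible orders with reversal set $R$ are the linear extensions of $G_R$.

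Let $\cA_k$ be the set of admissible orders. A {\it commutation\/} exchanges two adjacent elements which are incomparable in the permanent order and lie in no common packet. A {\it flip\/} reverses a packet which forms an interval of $\rho$. Let $\cB_k$ be the set of commutation classes, with the order generated by the flips from lex to antilex.
\end{defn}

\begin{lem}
Let $k\ge2$.
\begin{itemize}
\item[(1)] A total order on $I_k$ is admissible if and only if all its initial segments belong to $\cC_k$.
\item[(2)] If $\rho\in\cA_k$, then $\Rev(\rho)\in\cC_{k+1}$.
\item[(3)] Two admissible orders are in the same commutation class if and only if they have the same reversal set.
\item[(4)] The graph $G_\emptyset$ is acyclic. In particular, $\cA_k\neq\emptyset$.
\item[(5)] Let $R$ be a reversal set and $Z\in I_{k+1}$. The symmetric difference $R\,\triangle\,\{Z\}$ is a reversal set if and only if $P(Z)$ is convex in $G_R$. In that case the two classes are related by a flip.
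\end{itemize}
\end{lem}

\begin{proof}
(1) If all initial segments are consistent, the first member of $P(Z)$ to appear is $Z_{k+1}$ or $Z_1$, and (b) then forces the order of the others. The rest is clear.

(2) Put $R=\Rev(\rho)$. Let $Z\to Z'$ be a permanent arrow with $Z'\in R$. By Definition 2.1, we have $Z_1\le Z'_1$ and $Z'_{k+1}\le Z_{k+1}$ in the permanent order. Since $Z'_1$ precedes $Z'_{k+1}$ in $\rho$, we get $Z\in R$.

Next let $Y$ be a $(k+2)$-chain and $a<b<c$, and put $Y_{ab}=Y\setminus\{y_a,y_b\}$. The conditions $Y_a\in R$, $Y_b\in R$, $Y_c\in R$ mean respectively that $Y_{ab}<Y_{ac}$, $Y_{ab}<Y_{bc}$, $Y_{ac}<Y_{bc}$ in $\rho$. By transitivity, both $R$ and its complement meet $P(Y)$ in an interval.

(3) Commutations preserve $\Rev$. Conversely, any two linear extensions of $G_R$ are connected by exchanges of adjacent elements which are joined by no path, and these are commutations.

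(4) Put $c_1=c_k=1$ and $c_j=2$ for $1<j<k$, and set
\[
\Phi(X)=\sum_{k-j\ \rm even}c_jx_j-\sum_{k-j\ \rm odd}c_ju(x_j).
\]
The sum $\sum_{j\le i}(-1)^{k-j}c_j$ equals $(-1)^{k-i}$ for $i<k$ and $0$ for $i=k$. Hence $\Phi$ is defined on $I_k$ and increases along (T$_i$) for $i<k$. It also increases along the arrows (Q), and along the arrows $Z_{i+1}\to Z_i$, which replace $z_i$ by $z_{i+1}\succ z_i$.

(5) By Lemma 2.2(3) and (2.1), the only arrows of $G_R$ between members of $P(Z)$ are the packet arrows of $Z$. So if $P(Z)$ is convex, we can make it an interval and reverse it. A path which violates convexity lies in both $G_R$ and $G_{R\triangle\{Z\}}$, and closes up to a cycle in one of them.
\end{proof}

From now on we identify $\cB_k$ with the set of reversal sets.

\begin{lem}
Put $\theta(x)=-u(x)$, and define $w^*\in\widetilde S_n$ by $(w^*)^{-1}(x)=-w(-x)$. Then $U\mapsto U^*:=\theta(I_k\setminus U)$ is an order-reversing bijection $\cC_k(w)\to\cC_k(w^*)$. If $\rho$ is admissible for $w$, then the opposite of $\theta(\rho)$ is admissible for $w^*$ and has the reversal set $\Rev(\rho)^*$.
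\end{lem}

\begin{proof}
We have $(w^*)^{-1}(\theta(x))=-x$ and $\theta(x+n)=\theta(x)-n$. Hence $\theta$ preserves $\prec$ and reverses $\lhd$. So it preserves the lex orders and reverses all permanent arrows.
\end{proof}

\section{Preliminary results for the covering graphs}
In this section we study the graphs $\Gamma_R$. It is essential that they contain the translations.

\begin{prop}
Let $k\ge1$, and let $R$ be a set of $(k+1)$-chains which is consistent in $E\subset\Z$.
\begin{itemize}
\item[(1)] The graph $\Gamma_R(E)$ is acyclic.
\item[(2)] Let $X\subset E$ be a chain with $\sharp X\ge k+1$. Suppose that $R$ is disjoint from $\binom X{k+1}$ and that $R^+=R\cup\binom X{k+1}$ is consistent in $E$. Then $\binom Xk$ is convex in $\Gamma_R(E)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $E$ is finite. We use induction on $\sharp E$, for all $k$ at once. Let $y$ be the largest integer in $E$. For a vertex $V$, set
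\[
s_R(V)=0\ \text{ if }y\in V,\qquad s_R(V)=1\ \text{ if }V\cup\{y\}\in R,\qquad s_R(V)=-1\ \text{ otherwise}.
\]
We claim that $s_R(V)\le s_R(W)$ for each arrow $V\to W$. Write $v_k$ and $w_k$ for the last entries.

Suppose that $s_R(V)=0$ and $y\notin W$. Then the arrow lowers the last entry, so it is $Z_k\to Z_{k+1}$ with $Z=Wy\in R$. Thus $s_R(W)=1$.

Suppose that $s_R(V)=1$ and the arrow is permanent. By Lemma 2.2(1) and $v_k\prec y$, we can have neither $w_k=y$ nor $w_k\lhd y$. So $w_k\prec y$, and $Wy\in R$ by Lemma 2.2(2).

Suppose that $s_R(V)=1$ and the arrow is a packet arrow of $Z$, with last entry $z$. If $z=y$ or $z\lhd y$, then $z\notin V$. Hence $V=Z_{k+1}$ and $Z=Vz\notin R$. This contradicts $Vy\in R$, since $Vz=Vy$ or $Vz\to Vy$ is an arrow (Q). Therefore $z\prec y$. The lex order of $P(Zy)$ is $Z,Z_{k+1}y,\dots,Z_1y$. The set $R$ meets it in a prefix if $Z\in R$, and in a suffix if $Z\notin R$. In both cases $Vy\in R$ implies $Wy\in R$. The claim is proved.

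Call the set of vertices containing $y$ the {\it zone\/}. For $k=1$ it is a single vertex. For $k\ge2$, put $E'=\{x\in E\mid x\prec y\}$, and let $R'$ be the set of $k$-chains $T\subset E'$ with $Ty\notin R$. Then $R'$ is consistent in $E'$, by Lemma 2.2(2) and the above form of $P(Zy)$. Each arrow $Vy\to Wy$ of the zone gives an arrow $W\to V$ of $\Gamma_{R'}(E')$.

(1) The function $s_R$ is constant on a cycle. So the cycle either avoids $y$ or lies in the zone. Both are excluded by induction.

(2) Suppose that a path from $A$ to $B$ violates convexity. It lies in both $\Gamma_R(E)$ and $\Gamma_{R^+}(E)$, and $s_R=s_{R^+}$ on its inner vertices.

Assume $y\notin X$. Then $s_R=s_{R^+}$ everywhere. The packet arrows inside $X$ have opposite directions in the two graphs, so $s_R$ is constant and non-zero on $\binom Xk$. Hence the path avoids $y$, and induction applies.

Assume $y\in X$. For each inner vertex $V$ we have
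\[
0\le s_{R^+}(A)\le s_R(V)\le s_R(B)\le0 .
\]
So the whole path lies in the zone, which is impossible for $k=1$. For $k\ge2$, the set $R'$ is the disjoint union of $(R^+)'$ and $\binom{X^-}k$, and we apply induction to $X^-\subset E'$.
\end{proof}

\begin{defn}
A {\it face of level $k$\/} $(k\ge2)$ is a pair $(U,X)$, where $X$ is a chain with $\sharp X\ge k$, taken up to translation, $U\in\cC_k$ is disjoint from $I_k(X)$, and $U^+:=U\cup I_k(X)\in\cC_k$. It is an {\it edge\/} if $\sharp X=k$.
\end{defn}

\begin{cor}
Let $k\ge1$ and $R\in\cC_{k+1}$.
\begin{itemize}
\item[(1)] If a path of positive length in $\Gamma_R$ goes from $V$ to $V+mn$, then $m>0$.
\item[(2)] Let $(R,X)$ be a face. Suppose that a path of positive length in $\Gamma_R$ goes from a subset of $X$ to a subset of $X+mn$, and uses no packet arrow of a chain lying in a translate of $X$. Then $m>0$.
\end{itemize}
\end{cor}

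\begin{proof}
Suppose $m\le0$, and extend the path by $-m$ translations. In (1) we obtain a cycle, contrary to Proposition 3.1(1). For (2), put
\[
R^0=R\cup\bigcup_{j<0}\binom{X+jn}{k+1},\qquad R^1=R^0\cup\binom X{k+1}.
\]
By (2.1), each of these sets agrees on any packet with $R$ or with $R^+$. Together with Lemma 2.2(3), this shows that they are consistent in $\Z$. The extended path lies in $\Gamma_{R^0}$ and has both ends in $\binom Xk$. By the hypothesis and Lemma 2.2(3), none of its arrows joins two members of $\binom Xk$. This contradicts Proposition 3.1(2).
\end{proof}

\begin{lem}
If $R\in\cC_3$, then $G_R$ is acyclic. If $(R,X)$ is a face of level $3$, then $I_2(X)$ is convex in $G_R$.
\end{lem}

\begin{proof}
For $k=2,3$, every reduced permanent arrow is an arrow (Q). Replace $u$ by $x\mapsto-u(-x)$. The mapping $x\mapsto-x$ sends chains to chains and exchanges lex and antilex. It preserves the arrows (Q) between $2$-chains and reverses those between $3$-chains. Hence $R^\dagger=-(I_3\setminus R)$ is consistent, and reduced arrows of $\Gamma_R$ go to arrows of $\Gamma_{R^\dagger}$. A face $(R,X)$ goes to the face $((R^+)^\dagger,-X)$.

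Lift a cycle, or a path which violates convexity, to reduced arrows. Corollary 3.3, applied to the lift and to its mirror image, gives $m>0$ and $-m>0$.
\end{proof}

\begin{lem}
Let $k\ge2$ and $R\subset I_{k+1}$, and let $J\subset I_k$ be closed under predecessors in $G_R$. For each reduced arrow $V\to W$ of $\Gamma_R$ with $V\in J$, one of the following holds:
\begin{itemize}
\item[(a)] $V^-=W^-$ and $v_k<w_k$;
\item[(b)] $v_k=w_k$, and $W^-\to V^-$ is an arrow of $\Gamma_J$;
\item[(c)] it is a packet arrow of some $Z\in R$ with $Z^-\in J$ or $Z^-=W$.
\end{itemize}
\end{lem}

\begin{proof}
A reduced permanent arrow satisfies (a) or (b) by Lemma 2.2(1). Consider a packet arrow of $Z=Tz$. The arrow $Z_{k+1}\to Z_k$ satisfies (a), and $Z_k\to Z_{k+1}$ satisfies (c).

Let $i<k$. If $Z\notin R$ and the arrow is $T_{i+1}z\to T_iz$, then there is a path from $T$ to $V$. So $T\in J$, and $T_i\to T_{i+1}$ is an arrow of $\Gamma_J$. If $Z\in R$ and the arrow is $T_iz\to T_{i+1}z$, then either $T\in J$, which is (c), or $T_{i+1}\to T_i$ is an arrow of $\Gamma_J$.
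\end{proof}

\section{The extremal elements}
In this section we show that every non-empty element of $\cC_k$ or $\cB_k$ covers another one.

\begin{prop}
If $k\ge2$ and $\emptyset\ne U\in\cC_k$, then $U\setminus\{X\}\in\cC_k$ for some class $X\in U$.
\end{prop}

\begin{proof}
For chains belonging to $U$, write $Vy\Rightarrow Vy'$ if $y<y'$, and $Vy\Rightarrow V'y$ if $V'\to V$ is an arrow of $\Gamma_U$. Suppose that every chain in $U$ has a successor. Since $I_k$ is finite, there is a non-trivial $\Rightarrow$-path from some $Vy$ to $Vy+mn$. The last entries show that $m\ge0$. The other entries give a path from $V+mn$ to $V$ in $\Gamma_U$, which has length zero by Corollary 3.3(1). Then $m=0$ and every step raises $y$, which is absurd. So some $X=Vy\in U$ has no successor.

By Lemma 2.2(1), no permanent arrow other than the translation goes from $X$ into $U$. So $U\setminus\{X\}$ satisfies 2.3(a). To check 2.3(b), let $X=Z_i$ for a $(k+1)$-chain $Z$.

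If $i=k+1$, then $Z_k=Vy'$ with $y'>y$. So $Z_k\notin U$, and $U\cap P(Z)=\{X\}$.

Let $i\le k$, so that $Z=Ty$ and $V=T_i$. If $T\in U$, then $U\cap P(Z)$ is a prefix. For $i>1$, the arrow $T_{i-1}\to T_i$ of $\Gamma_U$ shows that $Z_{i-1}\notin U$. Thus $X$ is the last member of the prefix. If $T\notin U$, then $U\cap P(Z)$ is a suffix. Here $Z_{i+1}\notin U$: for $i=k$ we have $Z_{i+1}=T$, and for $i<k$ we use the arrow $T_{i+1}\to T_i$. Thus $X$ is the first member of the suffix.
\end{proof}

\begin{prop}
Let $\rho\in\cA_k$ with $R=\Rev(\rho)\neq\emptyset$. Let $X$ be the first element of $\rho$ such that $Xy\in R$ for some $y$. Choose the largest such $y$, and put $Z=Xy$. Then $P(Z)$ is convex in $G_R$, and hence $R\setminus\{Z\}\in\cB_k$.
\end{prop}

\begin{proof}
Let $J$ be the initial segment of $\rho$ before $X$. By Lemma 2.5(1), $(J,X)$ is an edge. Suppose that a path violates convexity, and lift it to reduced arrows:
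\[
Z_i=V^0\to V^1\to\dots\to V^p=Z_j+mn,\qquad p\ge2 .
\]
Since $P(Z)$ is antilex and $X$ is its last member, we have $i<j\le k+1$ and $V^0,\dots,V^{p-1}\in J$.

Apply Lemma 3.5 to each arrow. No $Z'\in R$ has $Z'^-\in J$. So case (c) can occur only for the final arrow, with $V^p=X+mn$. In that case $(V^{p-1})^-=(V^p)^-$, and the last entry of $V^{p-1}$ is at most $y+mn$ by the choice of $y$. Along all other arrows the last entry weakly increases, and that of $V^p$ is at most $y+mn$. Therefore the last entry $v^s$ of $V^s$ satisfies
\begin{equation}
y\le v^s\le y+mn\qquad(0\le s<p).
\end{equation}
In particular, $m\ge0$.

After repetitions are omitted, $(V^p)^-,\dots,(V^0)^-$ is a path in $\Gamma_J$ from a subset of $X+mn$ to a subset of $X$. Remove from it the packet arrows of the translates of $X$. Such an arrow stays in one translate. By Corollary 3.3(2), each remaining piece of positive length moves to a translate strictly further to the right. Since $m\ge0$, there is no such piece, and $m=0$. Hence $(V^1)^-\subset X$, and $v^1=y$ by (4.1). So $V^1\in P(Z)$, a contradiction. The last assertion follows from Lemma 2.5(5).
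\end{proof}

\begin{thm}
Let $k\ge2$.
\begin{itemize}
\item[(1)] The poset $\cC_k$ is graded by cardinality, with least element $\emptyset$ and greatest element $I_k$. Its maximal chains are the chains of initial segments of admissible orders.
\item[(2)] The poset $\cB_k$ is graded by cardinality, with least element $\emptyset$ and greatest element $I_{k+1}$. Its Hasse diagram is an induced subgraph of that of $\cC_{k+1}$.
\item[(3)] Each of {\em P(ii)} and {\em P(iii)} is equivalent to the surjectivity of $\Rev$.
\end{itemize}
\end{thm}

\begin{proof}
Propositions 4.1 and 4.2 give the least elements, and Lemma 2.6 then gives the greatest ones. The other assertions in (1) and (2) follow from Lemma 2.5. By (1) and (2), the maximal chains of $\cB_k$ are the orders in $\cA_{k+1}$ all of whose initial segments are reversal sets. By (1), every element of $\cC_{k+1}$ is an initial segment of some order in $\cA_{k+1}$. This proves (3).
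\end{proof}

\section{The construction of counterexamples}
By Lemma 3.4, $\Rev$ is surjective for $k=2$. In this section we show that this fails for all larger $k$. We write $V\leadsto W$ if there is a path from $V$ to $W$.

\begin{prop}
Let $w\in\widetilde S_8$ be given by $(u(1),\dots,u(8))=(6,5,0,-1,10,9,4,3)$. Then $\sharp I_4=4$, and all $16$ subsets of $I_4$ are consistent. The set
\[
R=\{(1,2,3,4),\ (5,6,7,8)\}
\]
is the only one which is not a reversal set.
\end{prop}

\begin{proof}
Put $L_a=\{4a+1,4a+2\}$ and $M_a=\{4a+3,4a+4\}$ for $a\in\Z$. The relation $\prec$ holds inside each of these pairs, and from $L_a$ to $M_a\cup M_{a+1}$, and nowhere else. Hence $I_5=\emptyset$, and $I_4$ consists of
\[
(1,2,3,4),\quad(1,2,7,8),\quad(5,6,7,8),\quad(5,6,11,12).
\]
No two $4$-chains share three entries, and the four classes have different sets of residues. So the permanent order on $I_4$ is trivial, and every subset is consistent.

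The four packets partition $I_3$. The permanent arrows of $I_3$ are
\[
L_a\cup\{c\}\to L_a\cup\{c'\}\quad(c\in M_a,\ c'\in M_{a+1}),\qquad
\{b\}\cup M_a\to\{b'\}\cup M_a\quad(b\in L_{a-1},\ b'\in L_a).
\]
Each goes from one packet to the next in the displayed cyclic order. So a cycle must pass through all four packets. It enters the packet of $Z=L_a\cup M_{a+1}$ at $Z_3$ or $Z_4$ and leaves at $Z_1$ or $Z_2$, which is possible exactly when this packet is lex. For $Z=L_a\cup M_a$ the roles are exchanged. Thus there is a cycle exactly for the set $R$. Explicitly,
\begin{align*}
(1,2,7)&\leadsto(2,7,8)\to(6,7,8)\leadsto(5,6,7)\to(5,6,11)\leadsto(6,11,12)\\
&\to(10,11,12)\leadsto(9,10,11)\to(9,10,15)=(1,2,7)+8 .\qedhere
\end{align*}
\end{proof}

\noindent{\it Remark.}
In this example $I_5=\emptyset$, and the reversal sets are not closed under unions. So they are not the order ideals of any poset on $I_4$, and P(ii) cannot be restored by changing the permanent order on $I_4$.

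\begin{thm}
For every $k\ge3$ there are $w\in\widetilde S_{2k+2}$ and $R\in\cC_{k+1}$ such that $G_R$ has a cycle.
\end{thm}

\begin{proof}
Put $h=k+1$ and $n=2h$. Cut $\{1,\dots,h\}$ into consecutive intervals $B_1,\dots,B_t$. If $k$ is odd, all have size two. If $k$ is even, $B_2$ has size one and the others have size two. Let $1=s_1<\dots<s_r=t$ be the indices of those of size two. Then $r\ge2$.

For $x$ in the block $B_s+ah$ $(a\in\Z)$, let $\bar x$ be the mirror image of $x$ in this block, and set
\[
u(x)=\bar x-4hs+c,\qquad c=4\sum_j j\,\sharp B_j .
\]
Then $u\in\widetilde S_n$. The relation $\prec$ holds inside each block, and from $B_s+ah$ to $B_{s'}+a'h$ when $s<s'$ and $0\le a'-a<4(s'-s)$, and nowhere else. Hence there are no $(k+2)$-chains, and the $(k+1)$-chains are the sets
\[
Z(a)=\bigcup_s(B_s+a_sh),\qquad a\in\Z^t,\quad0\le a_{s+1}-a_s\le3 .
\]
Let $R$ consist of the $Z(a)$ for which the $r$ numbers $a_{s_q}-s_q$ do not all have the same parity. An arrow (Q) cannot move a block of size two, and an arrow (T$_i$) changes the $a_s$ by even numbers. So $R\in\cC_{k+1}$.

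Let $V_s(a)$ be obtained from $Z(a)$ by removing the largest element of its $s$-th block. For $s<s'$, the packet arrows give
\begin{equation}
V_s(a)\leadsto V_{s'}(a)\ \text{ if }Z(a)\in R,\qquad V_{s'}(a)\leadsto V_s(a)\ \text{ if }Z(a)\notin R .
\end{equation}
Let $e_s$ be the unit vectors of $\Z^t$. Put $f_q=e_{s_q}$, except that $f_1=-e_1$ if $k$ is even. The remaining element of the $s_q$-th block of $V_{s_q}(a)$ stands in a position $j$ with $k-j$ even, except for $q=1$ and even $k$. So whenever $Z(a)$ and $Z(a+f_q)$ are chains, there is an arrow (Q)
\begin{equation}
V_{s_q}(a)\to V_{s_q}(a+f_q).
\end{equation}

Start from $a^0=(1,2,\dots,t)$ and add $f_1,\dots,f_r,f_1,\dots,f_r$ in turn. All differences $a_{s+1}-a_s$ stay between $0$ and $3$. Put $f=f_1+\dots+f_r$. Of the chains $Z(a)$ met on the way, those with $a=a^0,\ a^0+f,\ a^0+2f$ are outside $R$, and the others are in $R$. Using (5.2) and (5.1) alternately, we obtain
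\[
V_1(a^0)\leadsto V_t(a^0+2f).
\]
If $k$ is odd, then $f=(1,\dots,1)$, and (5.1) continues this path to $V_1(a^0+2f)=V_1(a^0)+n$.

If $k$ is even, (5.1) extends the path at both ends to $V_2(a^0)\leadsto V_2(a^0+2f)$. The last chain has $a_1=-1$, and $a_s=s+2$ for $s\ge3$. Two arrows (T$_2$) change $a_1$ to $1$ and then to $3$. These are arrows between chains, since $a_3-a_1$ takes the values $6,4,2$. They lead to $V_2(a^0)+n$.

In both cases the path uses no translation and projects to a cycle of $G_R$.
\end{proof}

\noindent{\it Remark.}
If the factor $4$ in the definition of $u$ is allowed to grow, the inversion sets exhaust an infinite biconvex set. In the parametrization of \cite{I}, the components of ${\bf K}$ correspond to the indices $s$, and the finite part is given by the reversals $x\mapsto\bar x$.

\section{Regular faces}
By Section 5, an admissible order on $I_{k+1}$ may pass through sets which are not reversal sets. In this section we single out the steps which come from flips at all lower levels. We say that a face $(U,X)$ lies {\it between\/} $K$ and $L$ if $K\subset U$ and $U^+\subset L$.

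\begin{lem}
Let $(U,X)$ be a face of level $k$, and let $S\subset\binom Xk$ be consistent in $X$. Then the union of $U$ and the image of $S$ belongs to $\cC_k$.
\end{lem}

\begin{proof}
Condition 2.3(a) follows from that for $U$ and $U^+$, by Lemma 2.2(3). A packet which does not come from a translate of $X$ has at most one member in $I_k(X)$. On such a packet, our set agrees with $U$ or with $U^+$. The other packets are covered by the hypothesis on $S$.
\end{proof}

\begin{defn}
A {\it route of level $k$\/} is a sequence of faces $(U_s,X^s)$, $0\le s<N$, of level $k$ with $U_0=\emptyset$, $U_{s+1}=U_s^+$ and $U_N=I_k$. Listing the sets $I_k(X^s)$ in turn, each in the lexicographic order, gives an admissible order by Lemmas 6.1 and 2.5(1). Its reversal set is called the reversal set of the route.

We define {\it regular\/} faces recursively. Every face of level $2$ is regular. A route is regular if all its faces are regular. A face $(R,X)$ of level $k+1$ is regular if $R$ is the reversal set of a regular route of level $k$ in which $X$ is one of the $X^s$.
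\end{defn}

\begin{lem}
{\em(1)} Every face of level $3$ is regular. If $w\in S_n$, every face is regular.

{\em(2)} If $(U,X)$ is a regular face, then every face of the same level between $U$ and $U^+$ is regular. In particular, a face $(U,X)$ in a regular route may be replaced by the edges which list $I_k(X)$ in the lexicographic order, or in the opposite order.
\end{lem}

\begin{proof}
(1) The first assertion follows from Lemma 3.4. If $w\in S_n$, then $G_R=\Gamma_R(\{1,\dots,n\})$, and the second assertion follows from Proposition 3.1 by induction on the level.

(2) We use induction on the level $k$, the case $k=2$ being trivial. Let $(U',X')$ lie between $U$ and $U^+$. By (2.1) we may assume $X'\subset X$. Let $S\subset\binom Xk$ correspond to $U'\setminus U$. By Proposition 3.1, the graph $\Gamma_S(X)$ has a linear extension in which $\binom{X'}{k-1}$ is an interval.

Take a regular route of level $k-1$ with reversal set $U$ which contains a face $(T,X)$. By Lemma 6.1, our linear extension subdivides $(T,X)$ into edges and one face with chain $X'$. These are regular by induction. The new route has the reversal set $U'$, since only the packets inside translates of $X$ are affected.
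\end{proof}

\begin{prop}
Let $(T,X)$ be a face in a regular route of level $k\ge2$ with reversal set $R$. Put
\[
K=\{Z\in R\mid Z^-\notin T^+\},\qquad D=\{Z\in R\cup I_{k+1}(X)\mid Z^-\in I_k(X)\}.
\]
Then every face $(R',X')$ of level $k+1$ between $K$ and $K\cup D$ is regular.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=2$ is Lemma 6.3(1), so let $k\ge3$. Choose a regular route $(Q_s,X^s)_{0\le s<N}$ of level $k-1$ with reversal set $T$ and with $X^{s_0}=X$. The sets
\[
D^s=\{V\in T^+\mid V^-\in I_{k-1}(X^s)\}
\]
partition $T^+$. We construct a regular route with reversal set $R'$ which runs through $D^{N-1},\dots,D^0$ and then follows the given route.

{\it Step 1.} Let $Z\in R\cup I_{k+1}(X)$ with $Z^-\in T^+$. Then $P(Z)\subset T^+$. Indeed, either $Z$ lies in a translate of $X$, or $Z^-$ is the last member of $P(Z)$ in the given route. The sets $R$ and $R'$ differ only in such elements $Z$. So $G_R$ and $G_{R'}$ differ only inside $T^+$, and $T^+$ is closed under predecessors in $G_{R'}$.

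{\it Step 2.} We show that an arrow of $G_{R'}$ from $D^s$ to $D^{s'}$ has $s'\le s$. Apply Lemma 3.5 with $J=T^+$. In case (a) we have $s'=s$. In case (b) we have $s'\le s$, because $G_{T^+}$ differs from $G_T$ only inside $I_{k-1}(X)$. In case (c), the arrow belongs to some $Z\in R'$ with $Z^-\in T^+$. Then $Z\in D$, and $P(Z)\subset D^{s_0}$.

{\it Step 3.} Represent each element of $D^s$ by the unique chain $V$ with $V^-\subset X^s$. Since $k\ge3$, every reduced arrow $V\to W$ satisfies $V^-\cap W^-\neq\emptyset$. By (2.1), the restriction of $G_{R'}$ to $D^s$ therefore lifts to a subgraph of $\Gamma_{R'}$ on these representatives. It is acyclic by Proposition 3.1(1).

Since $I_{k+1}(X')\subset D$, every $k$-subset of $X'^-$ lies in a translate of $X$. By (2.1) we may assume $X'^-\subset X$. Then Step 1 gives $I_k(X')\subset D^{s_0}$, and the representatives of $I_k(X')$ are the subsets of $X'$ itself. By Corollary 3.3(2), $I_k(X')$ is convex in the restriction of $G_{R'}$ to $D^{s_0}$.

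{\it Step 4.} Choose a linear extension of each $D^s$, in such a way that $I_k(X')$ is a lexicographically ordered interval of $D^{s_0}$. List $D^{N-1},\dots,D^0$ in these orders, and continue with the part of the given route after $T^+$. By Steps 1 and 2, this is a linear extension of $G_{R'}$. By Lemma 2.5(1), we obtain a route with reversal set $R'$. It consists of edges, one face with chain $X'$, and faces of the given route.

It remains to prove that the faces inside $D^s$ are regular. They lie between $K^s$ and $K^s\cup D^s$, where $K^s=\{V\in T^+\mid V^-\notin Q_{s+1}\}$. For $s=s_0$, this is the induction hypothesis for the face $(Q_{s_0},X)$ of the chosen route. For $s\ne s_0$, first replace that face by its edges in the opposite of the lexicographic order, using Lemma 6.3(2). This gives a regular route with reversal set $T^+$, and we apply the induction hypothesis to its face $(Q_s,X^s)$.
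\end{proof}

\section{Main theorem}

\begin{defn}
Let $\widehat\cA_k$ be the set of admissible orders on $I_k$ all of whose steps are regular edges. Put $\widehat\cB_k=\Rev(\widehat\cA_k)$. We order it by the transitive closure of the relations $R<R\cup\{Z\}$, where $(R,Z)$ is a regular edge of level $k+1$.
\end{defn}

By Lemma 6.3(2), both ends of a regular edge of level $k+1$ belong to $\widehat\cB_k$, and they are the reversal sets of two orders in $\widehat\cA_k$ which differ by a flip.

\begin{thm}
For every $k\ge2$, the poset $\widehat\cB_k$ is graded by cardinality, with least element $\emptyset$ and greatest element $I_{k+1}$. Its maximal chains are the chains of initial segments of the orders in $\widehat\cA_{k+1}$. If $k\le3$ or $w\in S_n$, then $\widehat\cA_k=\cA_k$ and $\widehat\cB_k=\cB_k$ as posets.
\end{thm}

\begin{proof}
Let $\rho\in\widehat\cA_k$ with $R=\Rev(\rho)\ne\emptyset$, and choose $X$ and $Z$ as in Proposition 4.2. By that proposition and Lemma 2.5(2), $(R\setminus\{Z\},Z)$ is an edge. Apply Proposition 6.4 to the edge of $\rho$ which adds $X$. By the choice of $X$, we have $K\cup D=R$ and $Z\in D$. So $(R\setminus\{Z\},Z)$ is regular. Thus every non-empty element of $\widehat\cB_k$ covers another one.

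The duality of Lemma 2.6 sends a face $(R,X)$ to the face $((R^+)^*,\theta(X))$ for $w^*$, and reverses routes. By Lemma 6.3(2), a route which shows that $(R,X)$ is regular may be chosen so that all its other faces are edges. The dual route then has the reversal set $(R^+)^*$. By induction on the level, the duality preserves regularity. Hence every element of $\widehat\cB_k$ other than $I_{k+1}$ is covered by another one.

Consequently, if $\widehat\cA_k\neq\emptyset$, then $\widehat\cB_k$ has the stated extremal elements. Its maximal chains are then the sequences of regular edges from $\emptyset$ to $I_{k+1}$, so they correspond to $\widehat\cA_{k+1}$, which is therefore non-empty. Since $\widehat\cA_2=\cA_2\neq\emptyset$, the first two assertions follow by induction.

If $k\le3$ or $w\in S_n$, all faces of level $k$ are regular by Definition 6.2 and Lemma 6.3(1). So $\widehat\cA_k=\cA_k$. A flip of $P(Z)$ gives a route of level $k$ in which $Z$ occurs, and this route is regular. Hence every covering relation of $\cB_k$ is a regular edge.
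\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is contained in Theorem 4.3. Part (2) follows from Theorems 5.2 and 4.3(3), since a set $R$ for which $G_R$ has a cycle is not a reversal set. Part (3) is Theorem 7.2.
\end{proof}

\noindent{\it Remark.}
The definition of $\widehat\cB_k$ is recursive. By the remark below Proposition 5.1, already $\widehat\cB_3$ cannot in general be described by an order ideal condition and the packet condition alone.

\end{document}
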